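\documentclass[oneside,reqno,11pt]{amsart}
\usepackage[top=1in,bottom=1.25in,left=1.25in,right=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\tJ}{\widetilde{J}}
\newcommand{\tQ}{\widetilde{Q}}
\newcommand{\HG}{\widehat{G}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Tw}{\mathrm{Tw}\,}

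\begin{document}

\title[Closed-string mirror symmetry for nonabelian covers]{Closed-string mirror symmetry for nonabelian covers of the pair-of-pants and dimers of arbitrary genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every finite cover of the pair-of-pants, abelian or not, we prove that the Kodaira-Spencer map is a ring isomorphism from symplectic cohomology to the Koszul algebra of a noncommutative Landau-Ginzburg model. More generally, we identify these two rings for every consistent dimer on a closed surface of any genus, with orbifold points allowed at the vertices. This reaches all punctured Riemann surfaces of negative Euler characteristic, and was previously known for dimers on a torus. The main tool is a resolution of the diagonal, which also shows that Bocklandt's matrix factorizations split-generate.
\end{abstract}
\maketitle
\tableofcontents

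\section{Introduction}

Closed-string mirror symmetry predicts that the symplectic cohomology of a Liouville manifold can be read off from the potential of its Landau-Ginzburg (LG) mirror. The basic example is the pair-of-pants $P$, whose symplectic cohomology is the Koszul cohomology of $W=xyz$ \cite{GP}. Hong, Jin and Lee \cite{HJL} extended this to covers $X\to P$ with a finite \emph{abelian} deck group $G$. They showed that a Kodaira-Spencer map, which counts punctured disks bounded by the Seidel Lagrangian, gives a ring isomorphism
\begin{equation}\label{eq:HJL}
SH^*(X)\cong Kos(xyz,\HG)
\end{equation}
with the orbifold Koszul algebra for the dual group $\HG$. They left the nonabelian case open, and expected it to require a new kind of orbifold LG model.

In this paper we settle the nonabelian case as part of a theorem on dimers. A dimer $Q$ on a closed surface $\Sigma$ determines a punctured surface $X_Q$ and a noncommutative LG model $(J,W)$ \cite{Boc16}. Every finite cover of $P$ is of the form $X_Q$. For an abelian cover $\Sigma$ is a torus, and $J$ can be studied by toric geometry. For a nonabelian cover $\Sigma$ has genus at least two, $J$ is not Noetherian, and its center is only $\C[W]$.

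We therefore do not compute the two rings and compare them. We work equivariantly on the universal cover of $\Sigma$, where the problem reduces to the topology of certain open subsets of the plane. The same argument allows cone points at the vertices of $Q$, and we then speak of a \emph{weighted} dimer. There are four steps.

\begin{enumerate}
\item[\bf (a)] {\bf The closed-string $B$-model.}
We define $Kos(J,W)$ as the endomorphism ring of the diagonal, regarded as a factorization of $W\boxminus W=1\otimes W-W\otimes 1$. For $J=\C[x,y,z]\rtimes\HG$ this is the ring in \eqref{eq:HJL}. Our standing hypothesis is \emph{consistency}, which says that $W$ can be cancelled. We verify it for all finite covers of $P$.

\item[\bf (b)] {\bf Resolution of the diagonal.}
Each arrow $a$ of $Q$ gives a matrix factorization $M_a$ of $W$. The following is the main new ingredient.

\begin{prop}[Theorem \ref{thm:diag}]
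For a consistent weighted dimer, the diagonal is split-generated by the factorizations $M_a^\vee\otimes M_c$, where $a,c$ are arrows.
\end{prop}

\item[\bf (c)] {\bf Comparison with the wrapped Fukaya category.}
By {\bf (b)}, $Kos(J,W)$ is the Hochschild cohomology of the category formed by the $M_a$. We identify this category with a generating subcategory of $\cW(X_Q)$ and apply the closed-open map.

\item[\bf (d)] {\bf The Kodaira-Spencer map.}
The deformed Floer complex of the zigzag Lagrangian $\bL\subset X_Q$ defines a second factorization of $W\boxminus W$. Step {\bf (b)} and a count of ranks force it to be the diagonal. Hence the Kodaira-Spencer map is bijective, and no punctured disk has to be found explicitly.
\end{enumerate}

\begin{thm}[Theorems \ref{thm:main} and \ref{thm:KS}, Corollary \ref{cor:all}]\label{thm:intro1}
Let $Q$ be a consistent weighted dimer on a closed surface of any genus.
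\begin{enumerate}
\item The categories $\cW(X_Q)$ and $MF(J,W)$ have equivalent split-closed derived categories, and there are ring isomorphisms
\[SH^*(X_Q)\cong HH^*(MF(J,W))\cong Kos(J,W).\]
\item If $Q$ is unweighted and positively graded, the Kodaira-Spencer map of $\bL$ gives such an isomorphism.
\end{enumerate}
Every punctured Riemann surface of negative Euler characteristic occurs in {\rm(1)}.
\end{thm}

For Galois covers of $P$ the mirror can be written as an orbifold. Put
\begin{equation}\label{eq:Rm}
R_m=\C\langle x,y,z,\tau\rangle/(\tau^m-1,\ yz-\tau zy,\ zx-x\tau z,\ xy-yx\tau).
\end{equation}
The element $W=xyz$ is central, and $R_1=\C[x,y,z]$. Let $g_x,g_y,g_z\in G$ be the monodromies around the punctures, with $g_xg_yg_z=1$. The monodromy along the Seidel Lagrangian is $g_\tau=g_yg_zg_y^{-1}g_z^{-1}$, and we let $m$ be its order. These four elements define a $G$-grading of $R_m$. In place of the quotient by $\HG$ we take the smash product
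\[R_m\#G=\bigoplus_{g,h\in G}(R_m)_{g^{-1}h},\]
whose elements multiply as $G\times G$ matrices.

\begin{thm}[Corollary \ref{cor:cover}]\label{thm:intro2}
For any finite group $G$ and any connected principal $G$-bundle $X\to P$, the Kodaira-Spencer map gives a ring isomorphism
\[SH^*(X)\cong Kos(R_m\#G,\,xyz).\]
If $G$ is abelian, the right hand side is $Kos(xyz,\HG)$.
\end{thm}

The closest earlier result is due to Cho, Hong, Jin and Lee \cite{CHJL}. They proved that the Kodaira-Spencer map is an isomorphism for zigzag consistent dimers on a torus, whose $B$-model invariant had been computed by Wong \cite{Won}. This is the case of Theorem \ref{thm:intro1} (2) in which $\Sigma$ has genus one, and it contains \eqref{eq:HJL}. The surfaces arising there have genus $g$ and $N$ punctures, where $g$ and $N$ count the interior and boundary points of a convex lattice polygon. Thus $N\ge3$, and $N\le 2g+7$ when $g\ge1$ by Scott's inequality \cite{Sco}.

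On the open-string side, Bocklandt \cite{Boc16}, extending \cite{AAEKO}, embedded $\cW(X_Q)$ into $MF(J,W)$ for unweighted zigzag consistent dimers of any genus with a perfect matching. Cho, Hong and Lau \cite{CHL} constructed the embedding Floer-theoretically. Bocklandt points out in his introduction that it is unclear whether the image generates, since $J$ is not Noetherian in higher genus. Theorem \ref{thm:intro1} (1) shows that it does, up to direct summands. Mirrors of another kind, namely nodal stacky curves, are known for punctured surfaces of every genus \cite{LP}.

Several of our tools are borrowed. The use of the diagonal to compute Hochschild cohomology of matrix factorizations follows Dyckerhoff \cite{Dyc} and Polishchuk-Positselski \cite{PP}. Minimal paths and their perfect matchings come from Mozgovoy-Reineke \cite{MR} and Davison \cite{Dav}. Gluing Fukaya categories from matrix factorizations attached to polygons is an idea of Dyckerhoff-Kapranov \cite{DK}.

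Two examples outside the range of \cite{HJL,CHJL} are worked out in \ref{subsec:ex}.

\subsubsection*{\bf Torus with twelve punctures}
This is an $A_4$-cover of $P$. Its mirror is $R_2\#A_4$, and its dimer lies on a surface of genus four.

\subsubsection*{\bf Torus with one puncture}
This does not cover $P$. It comes from a dimer on a sphere with three cone points, and its mirror is the quotient of $(\C^3,xyz)$ by $(\Z/3)^2$, where one factor permutes the coordinates.

\medskip

The results from symplectic topology used for Theorem \ref{thm:intro1} (1) are listed in \ref{subsec:A}. The statements about the Kodaira-Spencer map also use the Floer-theoretic setup in which that map is defined, which we quote in \ref{subsec:KS}. We do not construct a Kodaira-Spencer map in the presence of cone points, and we compare only ring structures.

\section{Preliminaries}

We work over $\C$, and categories are $\Z/2$-graded. Paths are composed from left to right. Modules are right modules unless stated otherwise.

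\subsection{Weighted dimers and their LG models}

A \emph{dimer} is a quiver $Q$ which is the $1$-skeleton of a locally finite cell decomposition of a connected oriented surface $\Sigma$, such that each face is bounded by a directed cycle of length at least $3$. We write $Q_0,Q_1,Q_2$ for the vertices, arrows and faces. A face is positive if its cycle runs counterclockwise, and negative otherwise. Each arrow $a:t(a)\to h(a)$ lies on one face of each sign, with boundaries $ar_a^+$ and $ar_a^-$. Around a vertex, incoming and outgoing arrows alternate, and neighboring arrows share a face.

A \emph{weighted dimer} is a dimer on a closed surface together with positive integers $m_v$ ($v\in Q_0$) such that
\begin{equation}\label{eq:chi}
\sum_{v\in Q_0}\frac1{m_v}-|Q_1|+|Q_2|\le0.
\end{equation}
It is \emph{unweighted} if all $m_v=1$. Regard $v$ as a cone point of order $m_v$.\footnote{Cone points in the faces, rather than at the vertices, appear in \cite{Boc13}.} By \eqref{eq:chi}, the universal cover of this orbifold is a plane, and $Q$ lifts to a dimer $\tQ$ on it. The deck group $\Gamma$ acts freely on arrows and faces. The stabilizer of a vertex over $v$ is $\Z/m_v$.

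Let $\cJ$ be the path category of $\tQ$ modulo the relations $r_a^+=r_a^-$, and write $\bar a$ for the class of $r_a^\pm$. All face cycles based at a vertex $u$ have the same class $\ell_u$, and $\ell_{t(a)}a=a\bar aa=a\ell_{h(a)}$. We omit the subscript of $\ell$.

\begin{defn}
A weighted dimer is \emph{consistent} if $\ell p=\ell q$ implies $p=q$ in $\cJ$.
\end{defn}

Since $a\bar a$ and $\bar aa$ both equal $\ell$, every morphism can then be cancelled on either side. For unweighted dimers this is the usual cancellation property, which follows from zigzag consistency \cite{Boc12}.

Let $\tJ$ be the algebra whose basis is the set of morphisms of $\cJ$, and let $e_u$ be the identity of $u$. Put $A=\tJ\rtimes\Gamma$. Choose one lift of each vertex of $Q$ and let $e$ be the sum of their idempotents. The LG model of $Q$ is
\[J=eAe,\qquad W=\ell e.\]
In the unweighted case, lifting of paths identifies $J$ with the Jacobi algebra $\C Q/(r_a^+-r_a^-)$.

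\subsection{Koszul algebras of LG $B$-models}

Let $w$ be a central element of an algebra $R$. A \emph{factorization} is a $\Z/2$-graded $R$-module with an odd endomorphism whose square is $w$. A module killed by $w$ is regarded as a factorization in even degree. The finitely generated projective factorizations form the dg category $MF(R,w)$.

Let $\bD(R,w)$ be the quotient of the homotopy category of all factorizations by the thick subcategory generated by totalizations of short exact sequences. This is the absolute derived category, see \cite{PP}. We use three standard facts.

\begin{enumerate}
\item[(D1)] Short exact sequences give exact triangles. A factorization is contractible if one of its two structure maps is bijective.
\item[(D2)] If $E$ is projective as a module, then $\hom(E,-)$ is exact, so $\Hom^*_\bD(E,-)=H^*\hom(E,-)$.
\item[(D3)] Let $(\Delta_\bullet,d)$ be a finite projective resolution of a module $B$ killed by $w$. There are maps $s_k:\Delta_i\to\Delta_{i+2k-1}$, $k\ge1$, which make $\Delta=(\bigoplus\Delta_i,d+\sum s_k)$ a factorization. For any such maps, $\Delta\to B$ is an isomorphism in $\bD$.
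\end{enumerate}
The $s_k$ are constructed by the induction in \cite[Theorem 7.1]{Eis}, and can be taken homogeneous in a graded setting. The kernel of $\Delta\to B$ is filtered by the subfactorizations $\Delta_{>i}\oplus d\Delta_{i+1}$, whose successive quotients are contractible by (D1).

The same definitions apply to $(\tJ,\ell)$, with modules satisfying $N=\bigoplus_uNe_u$. For bimodules, $W\boxminus W$ acts by $\beta\mapsto\beta W-W\beta$, and we abbreviate the resulting category to $\bD(J^e)$.

\begin{defn}
The \emph{Koszul algebra} of $(J,W)$ is $Kos(J,W)=\Hom^*_{\bD(J^e)}(J,J)$, with composition as its product.
\end{defn}

This ring is Morita invariant.

\begin{remark}\label{rmk:kos}
Let $J=R\rtimes H$, where $H$ is a finite abelian group acting diagonally on a polynomial ring $R$. A $J$-bimodule is an $(H\times H)$-equivariant $R$-bimodule. In \cite[Section 2.3]{HJL}, the ring $Kos(W,H)$ is defined through the endomorphisms of a Koszul factorization $\Delta_W^{H\times H}$. Up to shift, this factorization is obtained from a resolution of $J$ as in {\rm(D3)}. Hence $Kos(R\rtimes H,W)=Kos(W,H)$.
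\end{remark}

\subsection{The punctured surface and its Floer theory}\label{subsec:A}

For each face $f$ of $Q$, take an ideal polygon $X_f$ whose sides are labeled counterclockwise by the successive arrows of $f$. Glue equally labeled sides so that the orientations of the polygons agree. The result is the punctured surface $X=X_Q$, with an arc $L_a$ for each arrow $a$. Conversely, a decomposition of a punctured surface into ideal polygons with at least three sides, signed so that every arc separates opposite signs, comes from a dimer. This is the dimer duality of \cite{Boc16}.

Give $X$ a Weinstein structure, and orient the arcs as boundaries of the positive polygons. Let $\cA\subset\cW(X)$ be the full subcategory on the arcs. If $c$ immediately precedes $a$ in a face, the corresponding corner carries an odd Reeb chord $L_c\to L_a$.

For an arrow $a$ of any dimer, define arrows $a_k$ ($k\in\Z$) as follows. Put $a_0=a$. For $k\ge0$, let $a_{k+1}$ be the predecessor of $a_k$ in its positive face if $k$ is even, and in its negative face if $k$ is odd. Define $a_{-1},a_{-2},\dots$ in the same way with the signs exchanged. In $X$, these label the arcs that one meets when circling the punctures at the two ends of $L_a$.

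We quote the following results.

\begin{enumerate}
\item[(W1)] The arcs generate $\cW(X)$. The space $\bigoplus_cHW^*(L_c,L_a)$ has a basis indexed by $k\in\Z$. Its $k$-th element is the product of the $|k|$ corner chords leading from $L_{a_k}$ to $L_a$. See \cite{Boc16} with Abouzaid's appendix, and also \cite[Section 3]{HKK}.
\item[(W2)] Regard the $X_f$ as Liouville sectors. After passing to twisted complexes, $\cW(X)$ is the homotopy pushout of
\[\coprod_{f\text{ positive}}\cW(X_f)\longleftarrow\coprod_{a\in Q_1}\C\longrightarrow\coprod_{f\text{ negative}}\cW(X_f),\]
where the $a$-th object goes to $L_a$ \cite[Theorems 1.28 and 1.35]{GPS}. If $f$ has arrows $c_1,\dots,c_n$, then $\Tw\cW(X_f)$ is the category of twisted complexes over the path category of $K_n\to\dots\to K_2$. With $K_1=K_{n+1}=0$, the side $L_{c_i}$ is the cone of $K_{i+1}\to K_i$, and the corner chords are nonzero. See \cite{DK,HKK}.
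\item[(W3)] The closed-open map $CO:SH^*(X)\to HH^*(\cW(X))=HH^*(\cA)$ is a ring isomorphism. This is Ganatra's theorem \cite{Gan}, whose nondegeneracy hypothesis holds for Weinstein manifolds by \cite{CDGG}.
\end{enumerate}

\section{Equivariant constructions}

This section is purely algebraic. We argue on $\tQ$ and then descend along $\Gamma$.

\subsection{A criterion for consistency}

The proof below adapts Garside's induction for braid monoids \cite{Gar}.

\begin{prop}\label{prop:cons}
Let $Q$ be a dimer on a closed surface whose faces all have the same length. If $m_v\cdot\mathrm{val}(v)\ge6$ for every vertex, then \eqref{eq:chi} holds and the weighted dimer is consistent.
\end{prop}

\begin{proof}
We have $\sum1/m_v\le|Q_1|/3$ and $|Q_2|\le2|Q_1|/3$, which gives \eqref{eq:chi}. The relations preserve length. We prove two statements about a morphism $p$ of $\cJ$ by induction on its length.
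\begin{enumerate}
\item[(i)] If $p=aq=aq'$ for an arrow $a$, then $q=q'$.
\item[(ii)] If the first arrows of $r_c^+$ and $r_c^-$ both divide $p$ on the left, then so does $\bar c$.
\end{enumerate}
Consistency follows from (i). Both statements are vacuous in length zero.

Let $u$ be the source of $p$. Define a graph $C_u$ whose nodes are the arrows leaving $u$. Each arrow $c$ entering $u$ gives an edge, joining the first arrows $a^\pm$ of $r_c^\pm=a^\pm q^\pm$. Then $C_u$ is a cycle of length at least $3$.

Define another graph $C_p$. Its nodes are the pairs $(a,q)$ with $aq=p$. Its edges are the pairs $(c,s)$ with $\bar cs=p$, and $(c,s)$ joins the nodes $(a^\pm,q^\pm s)$. Any two paths representing $p$ are related by substitutions $r_c^+\leftrightarrow r_c^-$, so $C_p$ is connected. By (i) for shorter morphisms, the projection $C_p\to C_u$ is injective on the edges at each node. Thus every node has degree at most $2$.

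Suppose that $(a,q)$ has degree $2$. Then $q$ is left divisible by each of the paths obtained from $r_a^\pm$ by deleting the last arrow. These paths are nontrivial, so (ii) gives $q=\bar as$, and $p=\ell s$. The nodes $(a',\bar a's)$ and edges $(c,cs)$ now form a copy of $C_u$ in $C_p$. By connectedness and the bound on degrees, this copy is all of $C_p$.

If no node has degree $2$, then $C_p$ is a point or a single edge. In every case $C_p$ maps isomorphically onto an induced subgraph of $C_u$, because $C_u$ has no double edges. Injectivity on nodes is (i), and the fact that the subgraph is induced is (ii).
\end{proof}

\subsection{Minimal paths}

From now on $Q$ is a consistent weighted dimer. The first lemma is well known in the unweighted case \cite{MR,Dav}.

\begin{lemma}
For vertices $u,v$ of $\tQ$ there is a morphism $p_{uv}:u\to v$ such that every morphism $u\to v$ equals $p_{uv}\ell^k$ for a unique $k\ge0$. Moreover $p_{uu}=e_u$.
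\end{lemma}

\begin{proof}
Morphisms $u\to v$ exist, since $\bar a$ runs opposite to $a$. By consistency, $\cJ$ embeds in the groupoid $\cJ[\ell^{-1}]$. Setting $\ell=1$ gives the edge-path groupoid of the plane, so parallel morphisms differ by a power of $\ell$. No relation involves a trivial path. Hence $\ell$ has infinite order, and no negative power of $\ell$ lies in $\cJ$. Fix $p:u\to v$ and $q:v\to u$, with $pq=\ell^j$. If $p\ell^{-k}\in\cJ$, then $\ell^{j-k}\in\cJ$, so $k\le j$. Take $p_{uv}=p\ell^{-k}$ with $k$ maximal.
\end{proof}

A path representing $p_{uv}$ is called \emph{minimal}. Define $D_u(a)\ge0$ by
\[p_{u,t(a)}\,a=p_{u,h(a)}\,\ell^{D_u(a)}.\]
The sum of $D_u$ along a closed path of class $\ell^k$ is $k$. So $D_u$ is the indicator function of a set, also written $D_u$, containing exactly one arrow of each face. We record three consequences.
\begin{itemize}
\item A path starting at $u$ is minimal if and only if it avoids $D_u$.
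\item Every nontrivial closed path meets $D_u$. In particular, the vertices of a face are distinct.
\item All arrows entering $u$ lie in $D_u$. In particular, proper subpaths of face cycles are minimal.
\end{itemize}

Call a nonempty set $S\subset\tQ_0$ \emph{$u$-closed} if $h(a)\in S$ and $a\notin D_u$ imply $t(a)\in S$. Let $C^i(S)$ be the vector space whose basis is the set of $i$-cells having a vertex in $S$.

\begin{lemma}\label{lem:star}
If $S$ is $u$-closed, then
\begin{equation}\label{eq:star}
0\to C^0(S)\to C^1(S)\to C^2(S)\to\C\to0
\end{equation}
is exact. Here faces are oriented by the plane, the first two maps are cellular coboundaries, and the last sends each face to $1$.
\end{lemma}

\begin{proof}
The union $O$ of the open cells having a vertex in $S$ is open in the plane, and $C^*(S)$ computes $H_c^*(O)$. By Poincar\'e duality it is enough to show that $O$ is connected and simply connected.

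Let $Y$ be the subcomplex of cells all of whose vertices lie in $S$. For a face $f$, the vertices in $S$ form an initial segment of the path $\partial f\setminus D_u$. Suppose that this segment is nonempty and proper. Then $O$ meets the closed face in its interior together with one open arc of its boundary, and we retract onto that arc. Afterwards we retract the half-open edges onto their endpoints. This is a deformation retraction of $O$ onto $Y$.

Every minimal path from $u$ to a vertex $v\in S$ lies in $Y$, so $Y$ is connected. Two such paths with the same endpoint are related by substitutions $r_a^+\leftrightarrow r_a^-$ through minimal paths. In each substitution both faces of $a$ lie in $Y$. Thus $p_{uv}$ is a well-defined homotopy class in $Y$.

The group $\pi_1(Y,u)$ is generated by the loops $p_{u,t(a)}\,a\,p_{u,h(a)}^{-1}$ for arrows $a$ of $Y$. If $a\notin D_u$, this loop is trivial by the preceding paragraph. If $a\in D_u$, then $p_{u,h(a)}r_a^+$ is minimal. So the positive face of $a$ lies in $Y$, and the loop is conjugate to its boundary.
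\end{proof}

\begin{lemma}\label{lem:count}
Let $v$ be a vertex of valence $2d$. If $v\neq u$, exactly $d-1$ arrows at $v$ belong to $D_u$. If $v=u$, the arrows at $v$ in $D_u$ are the $d$ incoming ones.
\end{lemma}

\begin{proof}
The case $v=u$ holds because neighboring arrows share a face. Let $v\ne u$, and let $S$ be the set of vertices on minimal paths from $u$ to $v$. No nontrivial path avoiding $D_u$ leads from $v$ into $S$, since it would extend to a closed path avoiding $D_u$. Hence $S$ and $S\setminus\{v\}$ are both $u$-closed. By Lemma \ref{lem:star}, the complex $C^*(S)/C^*(S\setminus\{v\})$ is acyclic.

A basis of this complex consists of the cells whose only vertex in $S$ is $v$. Note that $r_a^\pm$ avoids $D_u$ when $a\in D_u$. It follows that these cells are $v$, the incoming arrows in $D_u$, the outgoing arrows not in $D_u$, and the two faces of each incoming arrow in $D_u$. If $D_u$ contains $i$ incoming and $o$ outgoing arrows, the Euler characteristic is $1-(i+d-o)+2i=0$. So $i+o=d-1$.
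\end{proof}

\subsection{Matrix factorizations of arrows}

Let $q\bar q$ be a face cycle of $\tQ$, with $q$ and $\bar q$ nontrivial. Left multiplication defines a factorization, with even part $e_{t(q)}\tJ$, and its cokernel:
\[M_q=\big(e_{h(q)}\tJ\xrightarrow{\ q\ }e_{t(q)}\tJ\xrightarrow{\ \bar q\ }e_{h(q)}\tJ\big),\qquad N_q=e_{t(q)}\tJ/q\tJ.\]
By cancellation and (D1), the projection $M_q\to N_q$ has contractible kernel.

If $c'cq$ is a face cycle beginning with two arrows $c',c$, there is a closed odd \emph{corner morphism} $\theta:M_{c'}\to M_c$. Its components are
\[1:e_{h(c')}\tJ\to e_{t(c)}\tJ,\qquad -q:e_{t(c')}\tJ\to e_{h(c)}\tJ.\]

Fix an arrow $a$ of $\tQ$. Write $u_0=h(a)$, $u_1=t(a)$ and $D_i=D_{u_i}$. Define $\phi$ by $a\,p_{u_0v}=p_{u_1v}\ell^{\phi(v)}$. Multiplying by $\bar a$ shows that $\phi(v)\in\{0,1\}$. We have $\phi(u_i)=i$, and for every arrow $c$,
\begin{equation}\label{eq:phi}
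\phi(h(c))-\phi(t(c))=D_1(c)-D_0(c).
\end{equation}
So the arrows along which $\phi$ changes form the symmetric difference $Z$ of $D_0$ and $D_1$.

\begin{lemma}\label{lem:zigzag}
The arrows $a_k$ $(k\in\Z)$ are pairwise distinct, and $Z=\{a_k\}_{k\in\Z}$.
\end{lemma}

\begin{proof}
Clearly $a_0\in D_0\setminus D_1$ and $a_{\pm1}\in D_1\setminus D_0$. Suppose that $k\ge1$ and $a_{k-1},a_k\in Z$. Write $a_k\in D_i\setminus D_j$, and let $v=t(a_k)$ have valence $2d$. The two neighbors of $a_k$ at $v$ are $a_{k+1}$ and an arrow $c$ of the face containing $a_ka_{k-1}$. This face has length at least $3$, so $c\notin D_0\cup D_1$.

Assume $a_{k+1}\notin D_j$. Then $D_j$ misses $a_k$ and both of its neighbors. By Lemma \ref{lem:count} it contains at least $d-1$ arrows at $v$, no two of them neighbors. So it contains all the outgoing arrows other than $a_k$. By \eqref{eq:phi}, $D_i-D_j$ cannot take both values $\pm1$ on arrows leaving $v$, and it equals $1$ on $a_k$. Hence $D_i$ contains all $d$ outgoing arrows, contradicting Lemma \ref{lem:count}. Therefore $a_{k+1}\in D_j$, and $a_{k+1}\notin D_i$ since it shares a face with $a_k$. Negative indices are treated in the same way, so all $a_k$ lie in $Z$.

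Every face contains zero or two arrows of $Z$. Using the faces as edges makes $Z$ a $2$-regular graph, and $(a_k)$ runs through one component $Z'$ without backtracking. Suppose that $Z'$ is a cycle of length $n$. Then the face joining $a_{-1}$ to $a_0$ is also the one joining $a_{n-1}$ to $a_n$. In this face, each of the two arrows immediately precedes the other. This is impossible in length at least $3$, so the $a_k$ are distinct.

The indicator function of $Z'$ is a cocycle modulo $2$ on the plane. It is therefore the coboundary of some $\psi:\tQ_0\to\Z/2$. By \eqref{eq:phi}, $\phi$ is monotone along a minimal path from $u_i$. If $\phi(v)=i$, a minimal path from $u_i$ to $v$ thus avoids $Z$, and $\psi(v)=\psi(u_i)$. Since $a\in Z'$, we have $\psi(u_0)\ne\psi(u_1)$. So $\psi$ and $\phi$ change along the same arrows, and $Z'=Z$.
\end{proof}

Applied to the opposite quiver, the lemma shows that consistent unweighted dimers are zigzag consistent.

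The functor $N\mapsto N^\sharp=N\otimes_{\tJ}Ae$ from $\tJ$-modules to $J$-modules is exact, and preserves finitely generated projectives. For $a\in Q_1$ we choose a lift $\tilde a$ and put $M_a=M_{\tilde a}^\sharp$. Since $\Gamma$ acts freely on arrows, different lifts give canonically isomorphic objects, and
\begin{equation}\label{eq:descend}
\bigoplus_{c\in Q_1}\hom_J(M_c,M_a)=\bigoplus_{c\in\tQ_1}\hom_{\tJ}(M_c,M_{\tilde a}).
\end{equation}
The next statement is due to Bocklandt \cite{Boc16} in the unweighted case.

\begin{prop}\label{prop:hom}
Both over $\tJ$ and over $J$, the space $\bigoplus_cH^*\hom(M_c,M_a)$ has a basis indexed by $k\in\Z$. Its $k$-th element is the product of the $|k|$ corner morphisms leading from $M_{a_k}$ to $M_a$.
\end{prop}

\begin{proof}
By \eqref{eq:descend} we may work over $\tJ$, and we may replace $M_a$ by $N_a$. The space $N_ae_v$ has basis $p_{u_1v}$ if $\phi(v)=1$, and is zero otherwise. We have
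\[\hom(M_c,N_a)=N_ae_{t(c)}\oplus N_ae_{h(c)},\]
and the differential is right multiplication by $c$ and $\bar c$, up to sign. If $\phi=1$ at both ends of $c$, one of these maps is bijective, because either $c$ or $\bar c$ avoids $D_1$. So the cohomology is zero for $c\notin Z$ and one-dimensional for $c\in Z$.

By Lemma \ref{lem:zigzag}, it remains to show that composition with $\theta:M_{c'}\to M_c$ is nonzero when $c',c\in Z$. Let the face be $c'cq$. If $\phi(t(c))=1$, the composition is the identity of $N_ae_{t(c)}$. Otherwise $c\in D_1$ and $\phi(h(c))=\phi(t(c'))=1$. Then $q$ avoids $D_1$, and the composition sends $p_{u_1,h(c)}$ to $-p_{u_1,t(c')}\ne0$.
\end{proof}

\subsection{Resolution of the diagonal}

Write $M^\vee=\hom_J(M,J)$. It is a factorization of $-W$ in left modules.

\begin{thm}\label{thm:diag}
The diagonal $J$ lies in the thick subcategory of $\bD(J^e)$ generated by the objects $M_a^\vee\otimes_\C M_c$ with $a,c\in Q_1$.
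\end{thm}

\begin{proof}
For $T\subset\tQ_0$, let $I_T\subset\tJ$ be the ideal spanned by the morphisms which factor through a vertex of $T$. For a cell $\sigma$, let $I_\sigma$ be the ideal of its set of vertices.

\medskip\noindent\textit{Step 1.}
The inclusions, taken with the signs of \eqref{eq:star}, form a $\Gamma$-equivariant complex of bimodules
\begin{equation}\label{eq:res}
0\to\bigoplus_{v\in\tQ_0}I_v\to\bigoplus_{a\in\tQ_1}I_a\to\bigoplus_{f\in\tQ_2}I_f\to\tJ\to0.
\end{equation}
For a morphism $p$ with source $u$, put $S_p=\{v:p\in I_v\}$. This set is $u$-closed, because for $a\notin D_u$ every morphism $u\to h(a)$ has the form $p_{u,t(a)}a\ell^k$. As a complex of vector spaces, \eqref{eq:res} is the direct sum over $p$ of the complexes \eqref{eq:star} for $S=S_p$. It is exact by Lemma \ref{lem:star}.

\medskip\noindent\textit{Step 2.}
We claim that $I_v\cong0$ in $\bD(\tJ^e)$. Put $B=\tJ e_v\otimes_\C e_v\tJ$. On each component $e_uBe_w$, the multiplication map $B\to I_v$ is the multiplication $\C[\ell]\otimes\C[\ell]\to\C[\ell]$. So $\ell\boxminus\ell$ is injective on $B$ with cokernel $I_v$. The contractible factorization $B\xrightarrow{\ell\boxminus\ell}B\xrightarrow{1}B$ therefore surjects onto $I_v$ with contractible kernel.

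\medskip\noindent\textit{Step 3.}
Let a face have arrows $c_i:v_i\to v_{i+1}$ for $1\le i\le n$, where $v_{n+1}=v_1$. Put $T_k=\{v_1,\dots,v_k\}$ and $q_k=c_k\cdots c_n$. For an arrow $c$, let $N'_c$ be the left module $\tJ e_{h(c)}/\tJ c$. We claim that for $2\le k\le n$, multiplication gives an isomorphism
\begin{equation}\label{eq:layer}
N'_{c_{k-1}}\otimes_\C N_{q_k}\longrightarrow I_{T_k}/I_{T_{k-1}}.
\end{equation}
The map is well defined and surjective. Both factors are killed by $\ell$, so the $(u,w)$-component of its source is spanned by $p_{uv_k}\otimes p_{v_kw}$. Suppose that this tensor is nonzero. Then $c_{k-1}\in D_u$, and hence
\[p_{uv_j}=p_{uv_k}\,q_k\,c_1\cdots c_{j-1}\qquad(j<k).\]
If $p_{uv_k}p_{v_kw}$ factored through such a $v_j$, cancelling $p_{uv_k}$ would give $p_{v_kw}\in q_k\tJ$. This contradicts the assumption, so \eqref{eq:layer} is injective.

By cancellation, $N_{q_k}$ has a filtration with quotients $N_{c_k},\dots,N_{c_n}$. Up to shift, $M_a^\vee$ surjects onto $N'_a$ with contractible kernel. So $N'_a\otimes N_c$ is isomorphic to a shift of $M_a^\vee\otimes M_c$ in $\bD(\tJ^e)$. Starting from Step 2, we find that every $I_{T_k}$ lies in the triangulated subcategory generated by these objects. This includes $I_\sigma$ for all cells $\sigma$.

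\medskip\noindent\textit{Step 4.}
Apply the exact functor $B\mapsto e(B\rtimes\Gamma)e$ to \eqref{eq:res}. The last term becomes $J$. Each other term becomes a finite sum over orbits of cells. The summand for $\sigma$ is the space of coinvariants of $eA\otimes_{\tJ}I_\sigma\otimes_{\tJ}Ae$ under the stabilizer of $\sigma$. The stabilizer is finite, so the coinvariants are a direct summand. Finally, the functor $eA\otimes_{\tJ}-\otimes_{\tJ}Ae$ is exact and sends $M_{\tilde a}^\vee\otimes M_{\tilde c}$ to $M_a^\vee\otimes M_c$. The theorem follows from Step 3.
\end{proof}

Let $\cM\subset MF(J,W)$ be any full subcategory containing the $M_a$ up to homotopy equivalence. A factorization $B$ of $W\boxminus W$ defines an $\cM$-bimodule
\[\Phi(B)(E,F)=\hom_J(E,F\otimes_JB).\]
The functor $\Phi$ is exact, so it descends to a functor from $\bD(J^e)$ to the derived category of $\cM$-bimodules. It sends $J$ to the diagonal bimodule.

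\begin{cor}\label{cor:HH}
\begin{enumerate}
\item For every $B$, the map $\Phi:\Hom^*_{\bD(J^e)}(J,B)\to HH^*(\cM,\Phi(B))$ is bijective. In particular, $Kos(J,W)\cong HH^*(\cM)$ as rings.
\item The $M_a$ split-generate $MF(J,W)$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) The objects $B'$ for which $\Phi$ is bijective on $\Hom^*_\bD(B',B)$ form a thick subcategory. For $B'=M_a^\vee\otimes M_c$, the bimodule $\Phi(B')=\hom(M_a,-)\otimes\hom(-,M_c)$ is representable. By (D2) and the Yoneda lemma, both morphism spaces are then $H^*\hom_J(M_c,M_a\otimes_JB)$, and $\Phi$ identifies them. Now apply Theorem \ref{thm:diag}.

(2) Let $E\in MF(J,W)$. The exact functor $E\otimes_J-$ sends $J$ to $E$. It sends $M_a^\vee\otimes M_c$ to $\hom(M_a,E)\otimes_\C M_c$, which is homotopy equivalent to a direct sum of shifts of $M_c$. Consider the homotopy category of all projective factorizations, which is a full subcategory of $\bD(J,W)$ by (D2). By Theorem \ref{thm:diag}, $E$ lies in its localizing subcategory generated by the $M_c$. Both $E$ and the $M_c$ are compact there. Hence $E$ lies in the thick subcategory generated by the $M_c$ \cite[Lemma 2.2]{Nee}.
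\end{proof}

\subsection{Example: the pair-of-pants}\label{subsec:pants}

The dimer $Q_P$ of $P$ lies on a torus. It has one vertex, arrows $x,y,z$, a positive face $xyz$ and a negative face $xzy$. Give the vertex any weight $m$. The result is consistent by Proposition \ref{prop:cons}.

\begin{lemma}\label{lem:Rm}
The LG model of $Q_P$ with weight $m$ is $(R_m,xyz)$.
\end{lemma}

\begin{proof}
Fix a vertex $o$ of $\tQ$. A basis of $J$ consists of the pairs $(p,g)$ with $g\in\Gamma$ and $p:o\to go$, and $(p,g)(q,h)=(p\,g(q),gh)$. Choose six consecutive arrows at $o$,
\[x^{in},\ y^{out},\ z^{in},\ x^{out},\ y^{in},\ z^{out}.\]
Let $g_\tau$ be the generator of the stabilizer of $o$ which moves $z^{out}$ next to $x^{in}$, and put $\tau=(e_o,g_\tau)$. For $s\in\{x,y,z\}$, let $g_s\in\Gamma$ be the element taking $s^{in}$ to $s^{out}$, and put $s=(s^{out},g_s)$.

Each arrow leaving $o$ is uniquely of the form $g_\tau^is^{out}$ with $i\in\Z/m$. So, before the relations of $\cJ$ are imposed, the pairs $(p,g)$ correspond bijectively to words $\tau^{i_0}s_1\tau^{i_1}\cdots s_k\tau^{i_k}$. The powers of $xyz$ and of $x\tau zy$ run around the two faces of $x^{out}$. As $\Gamma$ acts freely on arrows,
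\[g_xg_yg_z=g_xg_\tau g_zg_y=1.\]
The relations at $x^{in},y^{in},z^{in}$ therefore read $yz=\tau zy$, $zx=x\tau z$ and $xy=yx\tau$. Every other relation is a translate of one of these.
\end{proof}

The dual graph of $Q_P$ is a spine both of $\Sigma\setminus Q_0$ and of $P$. Thus $\Gamma$ is the quotient of $\pi_1(P)$ by the $m$-th power of the loop around the vertex, which corresponds to the Seidel Lagrangian. The loop $g_x$, pushed off the vertex, crosses only the arrows $y$ and $z$. In $P$ it therefore circles the puncture between $L_y$ and $L_z$, and similarly for $g_y$ and $g_z$. These are the generators of $\pi_1(P)$ used in the introduction.

\section{Mirror LG models for punctured Riemann surfaces}

We first compare $SH^*(X)$ with $Kos(J,W)$ through the arcs, and then through the compact Lagrangian $\bL$.

\subsection{Closed-string mirror symmetry}

\begin{prop}\label{prop:functor}
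For a consistent weighted dimer, there is a cohomologically fully faithful $A_\infty$-functor $\cF:\cA\to MF(J,W)$ with $\cF(L_a)\cong M_a$.
\end{prop}

\begin{proof}
Lift a face $f$ to $\tQ$, and use the notation $c_i,v_i,q_i$ from the proof of Theorem \ref{thm:diag}. Put $K_i=M_{q_i}$ for $2\le i\le n$. Multiplication by $c_i$ on even parts, together with the identity on odd parts, is a closed morphism $K_{i+1}\to K_i$. By (W2), these morphisms define a functor $\Tw\cW(X_f)\to MF(\tJ,\ell)$.

Proper subpaths of the face cycle are minimal. So $N_{q_j}e_{v_i}$ has basis $c_j\cdots c_{i-1}$ for $j\le i\le n$, and vanishes for $1\le i<j$. Hence $H^*\hom(K_i,K_j)$ is spanned by the nonzero composite $K_i\to\dots\to K_j$ if $i\ge j$, and is zero otherwise. The functor is therefore fully faithful.

For $2\le i<n$, the exact sequence $0\to N_{q_{i+1}}\to N_{q_i}\to N_{c_i}\to0$ shows that $L_{c_i}$ goes to $M_{c_i}$. The same holds for $i=1,n$, since $K_2[1]\cong M_{c_1}$ and $K_n=M_{c_n}$. By Proposition \ref{prop:hom} and Lemma \ref{lem:zigzag}, $H^*\hom_{\tJ}(M_{c_i},M_{c_{i+1}})$ is spanned by $\theta$. So each corner chord goes to a nonzero multiple of the corner morphism.

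Compose with $(-)^\sharp$. The two faces of an arrow $a$ then send $L_a$ to objects identified with $M_a$. By the universal property of the pushout in (W2), the functors glue to a functor $\cF$. It takes the basis in (W1) to nonzero multiples of the basis in Proposition \ref{prop:hom}.
\end{proof}

\begin{thm}\label{thm:main}
For a consistent weighted dimer, $\cW(X_Q)$ and $MF(J,W)$ have equivalent split-closed derived categories, and there are ring isomorphisms
\[SH^*(X_Q)\xrightarrow{\ CO\ }HH^*(\cA)\cong HH^*(MF(J,W))\xleftarrow{\ \Phi\ }Kos(J,W).\]
The middle one is induced by any functor $\cF$ as in Proposition \ref{prop:functor}.
\end{thm}

\begin{proof}
By (W1) and Corollary \ref{cor:HH} (2), $\cF$ identifies split-generating subcategories. This gives the equivalence and the middle isomorphism. The other two are (W3) and Corollary \ref{cor:HH} (1).
\end{proof}

\begin{cor}\label{cor:all}
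Let $X$ have genus $g$ and $N\ge1$ punctures, with $2g+N\ge3$. Then $X=X_Q$ for a consistent weighted dimer, and so $SH^*(X)\cong Kos(J,W)$.
\end{cor}

\begin{proof}
Label the sides of two $(2g+1)$-gons counterclockwise by $\Z/(2g+1)$, and glue equal labels. The vertices of the resulting closed surface correspond to the orbits of $i\mapsto i+2$. So there is one vertex, and the genus is $g$. Insert $N-1$ further vertices on one edge and remove all vertices. This decomposes $X$ into two ideal $(2g+N)$-gons, with every arc adjacent to both. Give each vertex of the corresponding dimer the weight $3$ and apply Proposition \ref{prop:cons}.
\end{proof}

\subsection{Kodaira-Spencer map}\label{subsec:KS}

Let $Q$ be unweighted and consistent. Assume that it is \emph{positively graded}: the arrows have rational degrees $|a|>0$ adding up to $2$ around each face. For covers of $P$ we take $|a|=2/3$. Zigzag consistent dimers on a torus also admit such degrees \cite{Boc12}.

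Join the midpoints of adjacent sides in each polygon $X_f$, and continue the segments so that they cross on each $L_a$. This gives the immersed \emph{zigzag Lagrangian} $\bL=\bigoplus_{v\in Q_0}\bL_v$, which we equip with the spin structure of \cite[Chapter 10]{CHL}. For a cover of $P$ it is the preimage of the Seidel Lagrangian.

Let $\cC$ be a strictly unital minimal model for the wrapped category with objects $L_a$ and $\bL_v$. Extend its operations to coefficients in $J$ by
\[m_k(r_1Z_1,\dots,r_kZ_k)=r_1\cdots r_k\,m_k(Z_1,\dots,Z_k).\]
We write $e^\bb$ for the sum over any number of inputs $\bb$, and we suppress Koszul signs. We quote three facts about this setup and use nothing else.

\begin{enumerate}
\item[(K1)] The spaces $\cC(\bL,L_a)$ are finite dimensional. A basis of $\cC(\bL,\bL)$ consists of a unit $1_v$ and a point class for each vertex, and of an odd generator $X_a\in\cC(\bL_{t(a)},\bL_{h(a)})$ and an even generator $\bar X_a$ for each arrow \cite[Chapter 10]{CHL}.
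\item[(K2)] The element $\bb=\sum_aaX_a$ satisfies $m(e^\bb)=W\cdot1_\bL$. The formulas
\[\cF(L)=\Big(\bigoplus_ve_vJ\otimes\cC(\bL_v,L),\ m(e^\bb,-)\Big),\]
\[\cF_k(\gamma_1,\dots,\gamma_k)=m(e^\bb,-,\gamma_1,\dots,\gamma_k)\]
define an $A_\infty$-functor $\cA\to MF(J,W)$ with $\cF(L_a)\cong M_a$. It is fully faithful when $Q$ is zigzag consistent \cite[Chapter 10, in particular Corollary 10.34]{CHL}.
\item[(K3)] The closed-open map of \cite{RS}, with $\bL$ admitted as an object as in \cite[Section 4.1]{HJL}, is a unital ring homomorphism $SH^*(X)\to HH^*(\cC)$ which restricts to the map in (W3).
\end{enumerate}
The hypothesis in (K2) holds by Lemma \ref{lem:zigzag}.

By the index formula, all these operations respect fractional gradings. Such a grading is a class in $H^1(\mathbb P(TX);\mathbb Q)$ with value $1$ on the fiber. The polygons bounded by $\bL$, one for each face, form a deformation retract of $X$. So we may prescribe that the phase of the tangent line is constant along $\bL$ and increases by $|a|$ at the corner $X_a$. The only constraint is that the total around each polygon be $2$, and this holds. Then $|X_a|=1-|a|$ and $\bb$ has degree $1$. Each inserted $X_a$ lowers the degree of the output by $|a|$. By (K1), all the sums above and below are therefore finite.

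For a factorization $B$ of $W\boxminus W$, put
\[C(B)=\bigoplus_{u,v}e_uBe_v\otimes\cC(\bL_u,\bL_v),\qquad d=d_B+m(e^\bb,-,e^\bb).\]
The $A_\infty$-relations and (K2) give $d^2=0$. The second term of $d$ only uses multiplication by $J$ on the two sides. Hence $C(B)=\hom_{J^e}(\cK,B)$ for a graded matrix factorization
\[\cK=\bigoplus_{u,v}Je_u\otimes\cC(\bL_u,\bL_v)^*\otimes e_vJ\]
of $W\boxminus W$. The cocycle $\sum e_v\otimes1_v\in C(J)$ is a morphism $\epsilon:\cK\to J$.

The complex $C(J)$ is the deformed Floer complex denoted by $CF_{cyc}$ in \cite{CHJL}. We write $HF((\bL,\bb),(\bL,\bb))$ for its cohomology, with the product $m(e^\bb,-,e^\bb,-,e^\bb)$. For a homogeneous class $\alpha\in SH^*(X)$, represent $CO(\alpha)$ by a homogeneous normalized cocycle $\varphi$ on $\cC$. The \emph{Kodaira-Spencer map} is
\[KS:SH^*(X)\to HF((\bL,\bb),(\bL,\bb)),\qquad KS(\alpha)=[\varphi(e^\bb)].\]
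Evaluation on $e^\bb$ takes the Hochschild differential and product to those of $C(J)$. So $KS$ is a well-defined unital ring homomorphism.

\begin{thm}\label{thm:KS}
Let $Q$ be an unweighted, positively graded, consistent dimer of any genus. Then both maps in
\[SH^*(X_Q)\xrightarrow{\ KS\ }HF((\bL,\bb),(\bL,\bb))\xleftarrow{\ \epsilon^*\ }Kos(J,W)\]
are ring isomorphisms.
\end{thm}

\begin{proof}
\textit{Step 1.}
We show that $\epsilon^*:\Hom_\bD^*(J,B)\to\Hom^*_\bD(\cK,B)$ is injective for every $B$. Let $\cF$ be the functor of (K2), and put
\[T(B)=HH^*(\cA,\cF^*\Phi(B)).\]
This is a functor on $\bD(J^e)$. The identity transformation of $\cF$ is an element $1\in T(J)$. Since $\cF$ is fully faithful, Corollary \ref{cor:HH} (1) says that
\begin{equation}\label{eq:rep}
\Hom^*_\bD(J,B)\to T(B),\qquad\psi\mapsto T(\psi)(1)
\end{equation}
is bijective. For $\beta\in C(B)$ define a Hochschild cochain
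\[\lambda_B(\beta)(\gamma_1,\dots,\gamma_k)(\xi)=m(e^\bb,\beta,e^\bb,\xi,\gamma_1,\dots,\gamma_k).\]
Apply the $A_\infty$-relation to this string of inputs. The terms containing $m(e^\bb)=W\cdot1_\bL$ vanish by strict unitality, and the others say that $\lambda_B$ is a chain map. It is natural in $B$, so it induces a natural transformation $\Hom_\bD^*(\cK,-)\to T$ on $\bD(J^e)$. Strict unitality also gives $\lambda_J(\epsilon)=1$. Hence $\lambda_B(\psi\circ\epsilon)=T(\psi)(1)$. In other words, $\lambda_B\circ\epsilon^*$ is the bijection \eqref{eq:rep}.

\medskip\noindent\textit{Step 2.}
We show that $\epsilon$ is an isomorphism in $\bD(J^e)$. By Davison's theorem \cite{Dav} (see also \cite{MR}), cancellation on a surface of positive genus implies that the standard Calabi-Yau complex
\[\bigoplus_vJe_v\otimes e_vJ\to\bigoplus_aJe_{h(a)}\otimes e_{t(a)}J\to\bigoplus_aJe_{t(a)}\otimes e_{h(a)}J\to\bigoplus_vJe_v\otimes e_vJ\]
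is a bimodule resolution $\Delta_3\to\Delta_2\to\Delta_1\to\Delta_0$ of $J$. The generators of $\Delta_0,\dots,\Delta_3$ have internal degrees $0$, $|a|$, $2-|a|$ and $2$. The matrix entries have positive degree, since faces have length at least $3$.

Form $\Delta\cong J$ as in (D3), with $s_k$ of internal degree $2k$. The entries of $s_1$ have degrees of the form $2-|a|$ or $|a|+|c|$, and those of $s_2$ have degree $2$. So all entries of the differential of $\Delta$ have positive degree. Grade $\Delta_i$ by internal degree minus $i$, so that this differential has degree $1$. By (D2), $\epsilon$ lifts up to homotopy to a closed morphism $\tilde\epsilon:\cK\to\Delta$. Taking its component of degree zero, we may assume that it is graded.

Let $\Bbbk=J/J_{>0}$ and $B=\Bbbk\otimes_\C\Bbbk$. The complex $\hom(\Delta,B)$ has zero differential, so Step 1 shows that
\[\tilde\epsilon^*:\hom(\Delta,B)\to\hom(\cK,B)\]
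is injective. By (K1), both spaces have dimension $2|Q_0|+2|Q_1|$. Thus $\tilde\epsilon$ is bijective modulo the elements of $J^e$ of positive degree. Since $\cK$ and $\Delta$ are finitely generated graded projective modules, the graded Nakayama lemma shows that $\tilde\epsilon$ is bijective. Consequently $\epsilon^*$ and $\lambda_J$ are bijective on cohomology.

\medskip\noindent\textit{Step 3.}
Let $\varphi$ represent $CO(\alpha)$ as above. Evaluate its cocycle equation on $(e^\bb,\xi,\gamma_1,\dots,\gamma_k)$. There are four kinds of terms.
\begin{itemize}
\item Those in which $\varphi$ receives $m(e^\bb)$ vanish, because $\varphi$ is normalized.
\item Those in which $m$ receives $\varphi(e^\bb)$ add up to $\lambda_J(\varphi(e^\bb))$.
\item Those in which $m$ receives $\varphi(\gamma_{i+1},\dots,\gamma_j)$ add up to the image of $\varphi|_\cA$ under $\cF_*:HH^*(\cA)\to T(J)$.
\item The rest form the coboundary of the cochain
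\[(\gamma_1,\dots,\gamma_k)\mapsto\varphi(e^\bb,-,\gamma_1,\dots,\gamma_k).\]
\end{itemize}
Therefore $\lambda_J\circ KS=\pm\cF_*\circ CO$, with a sign depending only on parity. The right hand side is bijective by (K2) and (W3). So $KS$ is bijective.

The sign is $+$ in even degree, since both sides send the unit to $1$. By Step 1, $(\epsilon^*)^{-1}\circ KS$ is then the ring isomorphism of Theorem \ref{thm:main} for this $\cF$, possibly composed with the automorphism that negates odd classes. Hence $\epsilon^*$ is multiplicative as well.
\end{proof}

\subsection{Arbitrary covers of the pair-of-pants}

Let $X\to P$ be a connected finite cover, not necessarily Galois. Pulling back the two ideal triangles of $P$ gives a dimer $Q_X$ whose punctured surface is $X$. It lies on a cover of the torus branched only over the vertex. Let $(J_X,W)$ be its unweighted LG model.

\begin{cor}\label{cor:cover}
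The Kodaira-Spencer map gives a ring isomorphism $SH^*(X)\cong Kos(J_X,W)$. If the cover is Galois with group $G$, and $m$ is the order of $g_yg_zg_y^{-1}g_z^{-1}$ in $G$, then
\[Kos(J_X,W)\cong Kos(R_m\#G,\,xyz).\]
For abelian $G$ this is $Kos(xyz,\HG)$.
\end{cor}

\begin{proof}
The faces of $Q_X$ are triangles, and its valences are multiples of $6$. It is consistent by Proposition \ref{prop:cons}, so Theorem \ref{thm:KS} applies.

In the Galois case, take $\tQ$, $\Gamma$ and $o$ from \ref{subsec:pants}, with weight $m$. The monodromy factors through a surjection $\Gamma\to G$ which is injective on vertex stabilizers. Its kernel $\Gamma'$ acts freely on the plane, and $\tQ/\Gamma'=Q_X$. Put $A'=\tJ\rtimes\Gamma'$, and choose a lift $\hat g\in\Gamma$ of each $g\in G$. By Lemma \ref{lem:Rm}, the assignment
\[(p,k)\mapsto(\hat g^{-1}p,\ \hat g^{-1}k\hat h)\]
identifies $e_{\hat go}A'e_{\hat ho}$ with $(R_m)_{g^{-1}h}$, compatibly with products and potentials. Each vertex of $Q_X$ is the image of $\hat go$ for exactly $m$ elements $g$. Thus $R_m\#G\cong\mathrm{Mat}_m(J_X)$, and the Koszul algebras agree by Morita invariance.

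If $G$ is abelian, then $m=1$. The Fourier transform identifies the constant diagonal matrices with $\C[\HG]$, so $R_1\#G=\C[x,y,z]\rtimes\HG$. Now use Remark \ref{rmk:kos}.
\end{proof}

The existence of these ring isomorphisms also follows from Theorem \ref{thm:main} alone, without (K1)--(K3).

\subsection{Examples}\label{subsec:ex}

\subsubsection{Torus with twelve punctures}
Let $G=A_4$, and let $g_x,g_y$ be distinct $3$-cycles which are conjugate in $G$. They generate $G$, and $g_z$ is again a $3$-cycle. The cover $X$ has Euler characteristic $-12$ and $12$ punctures, so it has genus one. As $12>2\cdot1+7$, it does not come from a consistent unweighted dimer on a torus.

The commutator has order $2$, so $SH^*(X)\cong Kos(R_2\#A_4,xyz)$. The dimer $Q_X$ has $6$ vertices, $36$ arrows and $24$ faces, and lies on a surface of genus four. Every nontrivial conjugacy class of its fundamental group is infinite, so the center of $J_X$ is $\C[W]$. Nevertheless, the description of $SH^*(X)$ in \cite{GP} gives
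\[Kos^{even}(R_2\#A_4,xyz)\cong\C[t_1,\dots,t_{12}]/(t_it_j:i\ne j).\]

\subsubsection{Torus with one puncture}
For $(g,N)=(1,1)$, the dimer of Corollary \ref{cor:all} is an oriented triangle on the sphere with weights $(3,3,3)$. Here $\tQ$ is the regular triangular tiling and $\Gamma=\Lambda\rtimes\Z/3$, where $\Lambda$ has index $3$ in the lattice of all translations. The Jacobi algebra of $\tQ/\Lambda$ is $\C[x,y,z]\rtimes\mu_3$, with $\mu_3$ acting by scalars. The rotation fixes its three vertices and permutes $x,y,z$ cyclically. Hence
\[SH^*(X)\cong Kos(xyz,\ \mu_3\times\Z/3).\]

This can be checked additively against the decomposition into sectors in \cite[Section 2.3]{HJL}, after diagonalizing the action. The untwisted sector contributes the unit, together with one even and one odd class for each positive multiple of the orbit around the puncture. The two nontrivial scalars contribute one odd class each, accounting for $H^1(X)$. Each of the six remaining elements fixes a line on which the potential is a nonzero cubic, and its sector has no $\mu_3$-invariants.

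\end{document}
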